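\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Quantum Wires at Zero Temperature:\\
Absence of Crystalline Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
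\maketitle

\begin{abstract}
\noindent
Zero point motion is expected to melt any crystal with short range forces
which is infinite in only one direction. The known argument for this rests on
sum rules containing second derivatives of the potential, and so it does not
apply to hard spheres. Here the statement is proved for bosons and fermions in
a tube of arbitrary bounded cross section, at any chemical potential and with
arbitrary pinning at the ends. The interaction may have a hard core, a
Lennard--Jones singularity or a soft repulsive core. Every infinite volume
limit of ground states is translation invariant on the full algebra of local
observables, and positional correlations decay at an explicit rate. For
spinless bosons, rotations about the axis of the tube are unbroken as well.
No assumption on periodicity, clustering or compressibility is made.
\end{abstract}

\section{Introduction}

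The absence of crystals in low dimensions is one of the oldest predictions of
statistical mechanics. For classical particles in the plane at positive
temperature it was established in three stages. Mermin \cite{Mer} showed by
means of Bogoliubov's inequality that the density cannot be periodically
modulated. Fr\"ohlich and Pfister \cite{FP} proved, for sufficiently smooth
potentials, that the Gibbs states themselves are translation invariant.
Hard discs resisted much longer, and were treated by Richthammer \cite{Ric}.

Ground states of quantum systems which extend in one direction should behave
similarly, with imaginary time in the role of the second dimension. This
analogy has to be used with care. Continuous symmetries can be broken in ground
states of spin chains with finite range interactions \cite{WKL}, and the
general theorems excluding this assume a bound on a susceptibility \cite{Mom}.
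Translations can be broken too. This happens in the one dimensional jellium
\cite{AGL,JJ}, where the forces have long range, and in Laughlin's state on a
thin cylinder \cite{JLS}, where there is a magnetic field.

The closest earlier work is that of Pitaevskii and Stringari \cite{PS}, see
also \cite{Hal}. They replaced Bogoliubov's inequality by the uncertainty
relation, and used sum rules to exclude a periodic density in one dimension at
zero temperature. This is the counterpart of Mermin's result. It leaves open
the counterparts of the other two stages: is the whole state invariant, however
the system is pinned at its ends, and does this remain true for hard spheres?
The second question needs a new argument. A slowly varying displacement makes
touching spheres overlap, so its energy cost is infinite. In a tube the
particles cannot be numbered from left to right, and for fermions there is no
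positive path measure to which the classical methods could be applied.

We answer both questions affirmatively. As a preview, let $\psi$ be a ground
state of a system which is translation invariant in the window $(-L,L)$ and
arbitrary outside it. We construct a unitary group $U_s$ which translates the
particles in $[-\sqrt L,\sqrt L]$ rigidly, does not act outside the window, and
satisfies
\[
  \|U_s\psi-\psi\|\le C\,|s|\,(\log L)^{-1/4}.
\]
For spinless bosons the same holds for screw motions and rotations. This is of
interest because dense packings of spheres in a cylinder are often helical
\cite{PGO}.

The proof takes from \cite{PS} the idea of controlling a momentum density by
one sum rule at high energies and another at low energies, and from \cite{Ric}
the idea of a displacement which depends on the configuration. Its starting
point is a bound of the local energy by the total excitation energy. Such a
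bound was obtained for oscillator chains by Buchholz and Grundling
\cite[proof of Lemma 7.3]{BG} by cutting the chain; we cut the continuous
system by many body localization, cf.\ \cite{Lew}. Two further steps deal with
the hard cores. First, Hardy's inequality and Agmon's method of weights
\cite{Agm} turn the local energy bound into an exponential estimate on chains
of nearly touching particles, valid for either statistics. Second, the
correction which prevents overlaps spoils the low energy sum rule, and we show
that it is nevertheless almost orthogonal to all states of low energy.

The paper is organized as follows. Sect.~\ref{Basics} fixes the setting, and
Sect.~\ref{Main} states the results. Sect.~\ref{Local} contains the a priori
bounds on ground states. In Sect.~\ref{Motions} we construct the local motions
and estimate their generators. Sect.~\ref{Disc} discusses the limits of the
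results. The proofs are given in Sect.~\ref{Proofs}.

\section{Quantum Wires -- Basics}
\label{Basics}

Let $d\ge1$ and let $\Omega\subset\R^{d-1}$ be bounded and open (a point if
$d=1$). Points of the tube $T:=\R\times\Omega$ are written $x=(t,y)$.
Configurations are written $\bx=(x_1,\dots,x_N)$, and $r_{ik}:=|x_i-x_k|$.
The pair potential $v\in C^2((0,\infty))$ is real, and for some $\sigma>0$
\begin{equation}\label{tail}
  |v(r)|+r|v'(r)|+r^2|v''(r)|\le C r^{-1-\sigma},\qquad r\ge1 .
\end{equation}
At short distances we admit two types of behaviour.
\begin{itemize}
\item[(H)] The particles have a hard core, whose diameter we take to be $1$.
\item[(S)] There is no hard core. For some $p\ge0$ the left side of
\eqref{tail} is at most $Cr^{-p}$ for $r\le1$, and
$\liminf_{r\to0}r^pv(r)>0$. Moreover $v\ge0$ or $p>d$.
\end{itemize}
For $d\le3$, type (S) includes the Lennard--Jones potential and the screened
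Coulomb repulsion.

The container is any bounded open set $\Lambda\subset T$, and the external
potential is any bounded measurable $W\ge0$ on $\Lambda$. The configuration
space $\cQ_N$ is $\Lambda^N$ for type (S), and
$\{\bx\in\Lambda^N\mid r_{ik}>1\text{ for }i\ne k\}$ for type (H).
Wave functions may carry a finite dimensional spin. They are symmetric or
antisymmetric, and are extended by zero outside $\cQ_N$. They form a subspace
$\cH_N$ of the Fock space $\cF$ over $T$. The Hamiltonian $H_N$ on $\cH_N$ is
defined by the closed form
\[
  \cE(\phi):=\int\big(|\nabla\phi|^2+V|\phi|^2\big),\qquad
  V(\bx):=\sum_{i<k}v(r_{ik})+\sum_iW(x_i),
\]
on those $\phi\in H^1_0(\cQ_N)\cap\cH_N$ for which $V|\phi|^2$ is integrable.
It has compact resolvent. Its lowest eigenvalue is denoted by $E_N$, and
$E_0:=0$.

\begin{definition}
Let $\mu\ge0$. A ground state with chemical potential at most $\mu$ is a unit
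vector $\psi\in\cH_N$ with $H_N\psi=E_N\psi$, where $N$ satisfies
\begin{equation}\label{chem}
  E_N\le E_{N-k}+\mu k,\qquad 0\le k\le N .
\end{equation}
\end{definition}
Condition \eqref{chem} holds whenever $N$ minimizes $E_N-\mu N$. Thus the
definition includes the grand canonical ground states at every chemical
potential. The eigenvalue $E_N$ may be degenerate.

For a Borel set $I\subset\R$, let $\fA(I)$ be the algebra of bounded operators
on the Fock space over $I\times\Omega$ (the even ones, for fermions), acting on
$\cF$ in the usual way. Let $\fA$ be the C*--algebra generated by the $\fA(I)$
with $I$ bounded.

\begin{definition}
A motion of the tube is a group $\gamma_s(t,y)=(t+as,\,e^{sJ}y)$, $s\in\R$,
where $|a|\le1$, $J$ is a real antisymmetric matrix and $e^{sJ}\Omega=\Omega$.
It is a symmetry on $(-L,L)$ if $(-L,L)\times\Omega\subset\Lambda$ and
$W(\gamma_sx)=W(x)$ whenever $x$ and $\gamma_sx$ lie in $(-L,L)\times\Omega$.
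\end{definition}
The translations are the case $a=1$, $J=0$. Moving all particles by $\gamma_s$
defines a unitary group on $\cF$, whose adjoint action we denote by $\alpha_s$.

Constants $C,c>0$ depend only on $d$, $\Omega$, $v$, $J$ and $\mu$, and may
change from line to line. In particular they do not depend on $N$, $\Lambda$,
$W$ or $L$.

\section{Ground states and symmetries}
\label{Main}

\begin{theorem}\label{MainThm}
Let the interaction be of type (H) or (S). Assume that $\gamma$ is the group of
translations, or that the particles are spinless bosons and $\gamma$ is any
motion. There are constants $C$ and $L_0$ with the following property.
Let $L\ge L_0$, let $\gamma$ be a symmetry on $(-L,L)$, and let $\psi$ be a
ground state with chemical potential at most $\mu$. Then
\[
  \big|\big(\psi,\,(\alpha_s(A)-A)\,B\,\psi\big)\big|
  \le C\,|s|\,(\log L)^{-\kappa}\,\|A\|\,\|B\|
\]
for all $A\in\fA([-\sqrt L,\sqrt L])$, $B\in\fA(\R\setminus(-L,L))$ and
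$|s|\le\sqrt L$. Here $\kappa=1/2$ for type (S) and for spinless bosons, and
$\kappa=1/4$ otherwise.
\end{theorem}

For $B=1$ the theorem says that the ends of the wire cannot fix the position of
a pattern in the middle. For general $B$ it says that no distant measurement
reveals that position. Hence:

\begin{corollary}\label{Cor}
Let the interaction and $\gamma$ be as in Theorem~\ref{MainThm}.
\begin{itemize}
\item[(i)] Consider a sequence of containers and external potentials for which
$\gamma$ is a symmetry on $(-L_n,L_n)$, with $L_n\to\infty$. Let $\psi_n$ be
ground states with chemical potential at most $\mu$. Then every w*--limit point
$\omega$ of the corresponding states on $\fA$ satisfies
$\omega\circ\alpha_s=\omega$ for all $s\in\R$.
\item[(ii)] There are no Bragg peaks. That is, let the translations be a
symmetry on $(-L,L)$, let $\psi$ be as in the theorem, and fix a real $k\ne0$
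and $A\in\fA(I)$ with $I$ bounded. Then
\[
  \Big\|\frac1\ell\int_0^\ell e^{ikr}\alpha_r(A)\psi\,dr\Big\|^2
  \le C'(\log\ell)^{-\kappa},\qquad 2\le\ell\le L/2,
\]
where $C'$ depends in addition on $k$, $I$ and $\|A\|$.
\end{itemize}
\end{corollary}

\begin{remarks}
(a) The walls and the potential outside the window are arbitrary. They may
confine the particles there to tiny neighbourhoods of the sites of any
lattice.\\[1mm]
(b) The unitary group $U_s$ in the proof preserves the particle number and does
not depend on $\psi$. The theorem therefore extends to superpositions and
mixtures of ground states with different $N$ satisfying \eqref{chem}.
\end{remarks}

\section{Local energies and contacts}
\label{Local}

From now on $\psi\in\cH_N$ is a ground state with chemical potential at most
$\mu$. We write
\[
  q(\phi):=\cE(\phi)-E_N\|\phi\|^2\ge0
\]
for the excitation energy, and $q(\cdot,\cdot)$ for its sesquilinear form.
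Since $q(\cdot,\psi)=0$, every real symmetric Lipschitz function $F$ satisfies
\begin{equation}\label{IMS}
  q(F\psi)=\int|\nabla F|^2|\psi|^2 .
\end{equation}
Divide the axis into cells $I_l:=[l,l+1)$, $l\in\Z$. The particle number and
the kinetic energy density of a cell are the functions
\[
  n_l:=\sum_i\one(t_i\in I_l),\qquad
  \tau_l(\phi):=\sum_i\one(t_i\in I_l)\,|\nabla_i\phi|^2
\]
on configuration space. For type (H) we have $n_l\le C$ on $\cQ_N$. In this
case we measure how close the particles near $I_l$ are to touching by
\[
  d_l(\bx):=\min\Big\{1,\ \min_{i\ne k}
  \big(r_{ik}-1+\operatorname{dist}(t_i,[l-3,l+4])\big)\Big\}.
\]

\begin{proposition}\label{LocEn}
For type (H) there is a constant $C_0$ such that, for every finite set
$Y\subset\Z$ and every $\phi$ in the form domain,
\[
  \sum_{l\in Y}\int\big(\tau_l(\phi)+d_l^{-2}|\phi|^2\big)
  \le C_0\big(q(\phi)+|Y|\,\|\phi\|^2\big).
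\]
\end{proposition}

It matters that $\phi$ is arbitrary here. Choosing for $\phi$ a weighted
version of $\psi$, we find that long rows of cells with near contacts are rare.
For $\eps>0$, $j\in\Z$ and integers $m\ge0$ put
\[
  B_{j,m}:=\{\bx\in\cQ_N\mid d_l(\bx)<\eps\text{ for }j\le l<j+m\}.
\]

\begin{proposition}\label{Peierls}
For type (H) there are constants $\delta>0$ and $\eps_0\in(0,1)$ with
$\eps_0^\delta\le1/4$ such that, for $0<\eps\le\eps_0$ and all $j,l,m$,
\[
  \int_{B_{j,m}}\big(|\psi|^2+\tau_l(\psi)\big)\le C\eps^{\delta m}\le C\,4^{-m}.
\]
\end{proposition}

For type (S) there are no contacts to avoid, but the particle numbers must be
controlled. Fix $r_0\le1$ such that $v(r)\ge cr^{-p}$ for $r\le r_0$, and put
$S_l:=\sum_{i\ne k}\one(t_i\in I_l,\ r_{ik}\le r_0)\,r_{ik}^{-p}$.

\begin{proposition}\label{Soft}
For type (S) we have $\int\big(\tau_l(\psi)+(n_l^2+S_l)|\psi|^2\big)\le C$ for
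all $l\in\Z$.
\end{proposition}

\section{Local motions and their generators}
\label{Motions}

Let $\gamma$ be a symmetry on $(-L,L)$, with $L$ large, and let
$e(x):=(a,Jy)$ be its generating vector field. A \emph{profile} is a real
smooth function $\xi(t;\bx)$, symmetric in the configuration, which is bounded
together with its derivatives on $\R\times T^N$ for each $N$. It defines a
vector field $X$ on $T^N$ and an antisymmetric operator by
\[
  X_i(\bx):=\xi(t_i;\bx)\,e(x_i),\qquad
  D[\xi]:=X\cdot\nabla+\tfrac12\operatorname{div}X .
\]
The operator $D[\xi]$ is linear in $\xi$. For $\phi$ in the form domain,
\begin{equation}\label{current}
  (\phi,D[\xi]\psi)=\tfrac12\int X\cdot
  \big(\bar\phi\,\nabla\psi-\psi\,\nabla\bar\phi\big),
\end{equation}
where a sum over spin indices is understood.

\subsection{Profiles}

Fix a smooth nondecreasing $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$ and
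$\vartheta=1$ on $[1,\infty)$. Let $M:=\lceil\sqrt L\,\rceil$, and let $R$ be an
integer with $8M\le R\le L/6$. Put $\Delta_j:=1/R$ for $-2R\le j<-R$,
$\Delta_j:=-1/R$ for $R\le j<2R$, and $\Delta_j:=0$ otherwise. Then
\begin{equation}\label{Delta}
  \sum_j\Delta_j=0,\qquad\sum_j|\Delta_j|=2,\qquad\sum_j\Delta_j^2=2/R .
\end{equation}
The simplest profile is the smoothed trapezoid
$u_R(t):=\sum_j\Delta_j\,\vartheta(t-j)$. For type (S) it suffices, and we set
$\xi_R:=u_R$, $G:=1$ and $\eps:=1$.

For type (H), let $L^{-1/4}\le\eps\le\eps_0$. All constants are independent of
$\eps$ and $R$. We postpone each step of $u_R$ to the first cell on its right
which is free of near contacts. With
$\varrho(t):=\vartheta(t+3)\vartheta(4-t)$, count these contacts smoothly by
\[
  c_l(\bx):=\sum_{i<k}\varrho(t_i-l)\,\varrho(t_k-l)\,
  \vartheta\big(2-2(r_{ik}-1)/\eps\big),
\]
and put $h_l:=\vartheta(2c_l-1)$ and $\tilde h_l:=\vartheta(4c_l-1)$.
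Note that $h_l\ne0$ implies $\tilde h_l=1$. Both functions vanish near any
point of $\cQ_N$ with $d_l\ge\eps$, since $c_l=0$ at such a point. Let
\[
  p_{j,0}:=1,\qquad p_{j,m}:=h_j\cdots h_{j+m-1},\qquad
  w_{j,m}:=\begin{cases}p_{j,m}(1-h_{j+m}),&0\le m<M,\\
  p_{j,M},&m=M.\end{cases}
\]
The weights $w_{j,m}$ are nonnegative, and their sum over $m$ is $1$. Define
\[
  \xi_R(t;\bx):=\sum_j\Delta_j\sum_{m=0}^Mw_{j,m}(\bx)\,\vartheta(t-j-m),\qquad
  G:=\prod_{|j|\le L/2}\big(1-\tilde h_j\cdots\tilde h_{j+M-1}\big).
\]
The factor $G$ stops the motion altogether when $M$ consecutive cells are
blocked. The profile $\xi_R$ acts correctly on observables, whereas $G\xi_R$
respects the hard cores:

\begin{lemma}\label{Profile}
\begin{itemize}
\item[(i)] We have $|\xi_R|\le1$, $\xi_R=1$ for $|t|\le6M$, and $\xi_R=0$ for
$|t|\ge3R$. The function $\xi_R(\,\cdot\,;\bx)$ depends only on the particles
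with $6M<|t_i|<3R$.
\item[(ii)] For type (H), if $\bx\in T^N$ and $r_{ik}\le1+\eps/2$, then
$G(\bx)\xi_R(t_i;\bx)=G(\bx)\xi_R(t_k;\bx)$.
\item[(iii)] The vector $\zeta_R:=D[G\xi_R]\psi\in\cH_N$ satisfies
$\|D[\xi_R]\psi-\zeta_R\|\le C/L$.
\end{itemize}
\end{lemma}

\subsection{Spectral estimates}

The next two results show that, up to a small error, the vector $\zeta_R$ lives
at excitation energies of order $1/R$. Vectors belonging to different scales
$R$ are therefore almost orthogonal.

\begin{proposition}\label{High}
The vector $\zeta_R$ is in the form domain, and $q(\zeta_R)\le C\eps^{-4}/R$.
\end{proposition}

Let $\Pi_\lambda$ be the spectral projection of $H_N-E_N$ for $[0,\lambda]$.

\begin{proposition}\label{Low}
Under the assumptions of Theorem~\ref{MainThm} there is a decomposition
$\zeta_R=\zeta_R'+\zeta_R''$ in $\cH_N$ such that
\[
  \|\Pi_\lambda\zeta_R'\|^2\le C\lambda R\quad\text{for all }\lambda>0,\qquad
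  \|\Pi_1\zeta_R''\|\le C\eps .
\]
For type (S) and for spinless bosons one can take $\zeta_R''=0$.
\end{proposition}

\section{Discussion}
\label{Disc}

The two spectral estimates correspond to the two terms in the energy of an
elastic string. Proposition~\ref{High} says that the stiffness is finite, even
for hard spheres, and Proposition~\ref{Low} says that the inertia is finite.
For internal symmetries the second statement is replaced by a bound on a
susceptibility, which can fail. Here it follows from the form of the kinetic
energy. A transverse magnetic field changes that form, while the forces in the
jellium violate \eqref{tail}. Thus the examples in the introduction lie outside
our assumptions.

We have not treated the unscreened $1/r$ interaction, nor rotations for
fermions. The constants depend on $\mu$, and ground states at fixed $N$ are
covered only when \eqref{chem} holds. Finally, Bragg amplitudes are expected to
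decay like a power of the length, and we prove only a logarithmic rate.

\section{Proofs}
\label{Proofs}

\subsection*{Proof of Theorem~\ref{MainThm}}

We use the results of Sect.~\ref{Motions}, whose proofs below do not depend on
the theorem. Let $R_\nu:=2^{\nu+2}M$ for $\nu=1,\dots,K$, where $K$ is the
largest integer with $6R_K\le L$. For large $L$ we have
$\frac12\log L\le K\le2\log L$. For type (H) choose $\eps:=\eps_0$ if the
particles are spinless bosons, and $\eps:=\eps_0K^{-1/4}$ otherwise. Both
choices exceed $L^{-1/4}$ for large $L$. Put
\[
  \xi:=\frac1K\sum_{\nu=1}^K\xi_{R_\nu}.
\]

We first estimate $D[\xi]\psi$. Write $\zeta_\nu$ for $\zeta_{R_\nu}$, let
$\lambda_\nu:=\eps^{-2}/R_\nu\le1$, and define
\[
  \eta_\nu:=\Pi_{\lambda_\nu}\zeta_\nu'+(1-\Pi_{\lambda_\nu})\zeta_\nu ,
  \qquad\text{so that}\qquad
  \zeta_\nu=\eta_\nu+\Pi_{\lambda_\nu}\zeta_\nu'' .
\]
Propositions~\ref{High} and \ref{Low} give
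\[
  \|\Pi_\lambda\eta_\nu\|^2\le C\eps^{-2}\frac{\lambda}{\lambda_\nu}
  \quad(\lambda\le\lambda_\nu),\qquad
  \|(1-\Pi_\lambda)\eta_\nu\|^2\le C\eps^{-2}\frac{\lambda_\nu}{\lambda}
  \quad(\lambda\ge\lambda_\nu).
\]
In particular $\|\eta_\nu\|\le C\eps^{-1}$. For $\nu\le\nu'$ take
$\lambda=(\lambda_\nu\lambda_{\nu'})^{1/2}$ to obtain
\[
  |(\eta_\nu,\eta_{\nu'})|
  \le\|\Pi_\lambda\eta_\nu\|\,\|\eta_{\nu'}\|
  +\|\eta_\nu\|\,\|(1-\Pi_\lambda)\eta_{\nu'}\|
  \le C\eps^{-2}\,2^{-(\nu'-\nu)/4}.
\]
Hence $\|\sum_\nu\eta_\nu\|^2\le C\eps^{-2}K$. Together with
Lemma~\ref{Profile}(iii) this yields
\begin{equation}\label{small}
  \|D[\xi]\psi\|\le C\eps^{-1}K^{-1/2}+\max_\nu\|\Pi_1\zeta_\nu''\|+C/L
  \le C(\log L)^{-\kappa}.
\end{equation}

Next, for each particle number consider the flow of
$\dot x_i=\xi(t_i;\bx)\,e(x_i)$ on $T^N$. It exists for all times and commutes
with permutations. Transporting wave functions along it, with the square root
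of the Jacobian, gives a unitary group $U_s$ on $\cF$. Its generator is
$-D[\xi]$ on $C_c^\infty(T^N)$, and hence on $H_0^1(T^N)$. Therefore
$\|U_s^*\psi-\psi\|\le|s|\,\|D[\xi]\psi\|$.

Let $|s|\le\sqrt L$ and $I:=[-\sqrt L,\sqrt L]$. By Lemma~\ref{Profile}(i), a
particle starting over $I$ moves by $\gamma_s$ and has no influence on the
others. Running the flow backwards shows that these are the only particles
which end over $I+as$. Particles with $|t|\ge L$ do not move and have no
influence either, and no other particle reaches that region. The remaining
particles thus follow a flow of their own. Consequently $U_s$ is a tensor
product of three unitaries: the rigid motion from the Fock space over
$I\times\Omega$ to that over $(I+as)\times\Omega$, the identity on the Fock
space of the region $|t|\ge L$, and a unitary between the remaining factors.
It follows that $U_sABU_s^*=\alpha_s(A)B$, and so
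\[
  \big|\big(\psi,(\alpha_s(A)-A)B\psi\big)\big|
  \le2\,\|A\|\,\|B\|\,\|U_s^*\psi-\psi\| .
\]
The claim now follows from \eqref{small}.

\subsection*{Proof of Corollary~\ref{Cor}}

(i) For fixed $s$ and fixed local $A$, apply the theorem with $B=1$ and let
$n\to\infty$. This gives $\omega(\alpha_s(A))=\omega(A)$, and the local
observables are norm dense in $\fA$.

\noindent(ii) We may assume that $\ell$ is large. Let $s:=\pi/k$ and
$A':=A-\alpha_s(A)$. Then
\[
  \Big\|\int_0^\ell e^{ikr}\alpha_r(A')\psi\,dr
  -2\int_0^\ell e^{ikr}\alpha_r(A)\psi\,dr\Big\|\le2|s|\,\|A\| ,
\]
so it suffices to treat $A'$. Let $r,r'\in[0,\ell]$ with
$|r-r'|\ge\sqrt\ell$. Apply the theorem with the origin moved to $r$, with
$\sqrt\ell/2$ in place of $L$, and with $B=\alpha_{r'}(A')$. This gives
$|(\psi,\alpha_r(A')^*\alpha_{r'}(A')\psi)|\le C'(\log\ell)^{-\kappa}$.
The other pairs $(r,r')$ form a set of measure at most $2\ell^{3/2}$.
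Integrating over $r$ and $r'$ completes the proof.

\subsection*{Proof of Proposition~\ref{LocEn}}

By density and Fatou's lemma we may take $\phi\in C_c^\infty(\cQ_N)$. Choose
Lipschitz functions $\chi,\eta$ on $\R$ with $\chi^2+\eta^2=1$ and
$\chi'^2+\eta'^2\le\pi^2/4$, such that $\chi=1$ on the cells $I_l$, $l\in Y$,
and $\chi=0$ at distance $1$ or more from them. For $P\subset\{1,\dots,N\}$ let
\[
  \chi_P(\bx):=\prod_{i\in P}\chi(t_i)\prod_{i\notin P}\eta(t_i).
\]
Then $\sum_P\chi_P^2=1$, and
$\sum_P|\nabla\chi_P|^2=\sum_i(\chi'^2+\eta'^2)(t_i)\le C|Y|$ on $\cQ_N$.
Expanding the gradients, and using the same expression $\cE$ for functions
without symmetry, we get
\[
  \cE(\phi)\ge\sum_P\cE(\chi_P\phi)-C|Y|\,\|\phi\|^2 .
\]
If $\chi_P\phi\ne0$ then $|P|\le C|Y|$. Fix the positions and spins of the
particles in $P$. As a function of the other particles, $\chi_P\phi$ has the
correct symmetry and lies in the form domain of $H_{N-|P|}$. Those particles
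therefore contribute at least $E_{N-|P|}\ge E_N-\mu|P|$ times the squared norm.
By \eqref{tail} and $n_l\le C$, the sum of $|v(r_{ik})|$ over $k$ is at most
$C$ for each $i$. Since $W\ge0$, we conclude that
\[
  q(\phi)\ge\sum_P\sum_{i\in P}\|\nabla_i(\chi_P\phi)\|^2-C|Y|\,\|\phi\|^2 .
\]
If $t_i$ is interior to one of the cells $I_l$, $l\in Y$, then
$\sum_{P\ni i}|\nabla_i(\chi_P\phi)|^2=|\nabla_i\phi|^2$. Hence
\begin{equation}\label{kin}
  \sum_{l\in Y}\int\tau_l(\phi)\le q(\phi)+C|Y|\,\|\phi\|^2 .
\end{equation}

For the second term, the definition of $d_l$ gives
\[
  d_l^{-2}\le1+\sum_{i\ne k}\one\big(t_i\in[l-4,l+5],\ r_{ik}<2\big)\,
  (r_{ik}-1)^{-2}.
\]
In each term fix all variables except $x_k$, and use polar coordinates about
$x_i$. Since $\phi=0$ for $r_{ik}\le1$, we can apply on each ray Hardy's
inequality $\int_0^1z^{-2}|f|^2dz\le4\int_0^1|f'|^2dz$, valid if $f(0)=0$.
This replaces $(r_{ik}-1)^{-2}|\phi|^2$ by $2^{d+1}|\nabla_k\phi|^2$ in the
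integral over $1<r_{ik}<2$. Each particle has boundedly many neighbours within
distance $2$, so
\[
  \int d_l^{-2}|\phi|^2\le\|\phi\|^2+C\sum_{|l'-l|\le7}\int\tau_{l'}(\phi).
\]
Sum over $l\in Y$, and apply \eqref{kin} to the $7$--neighbourhood of $Y$.

\subsection*{Proof of Proposition~\ref{Peierls}}

The case $m=0$ is contained in Proposition~\ref{LocEn}. For $m\ge1$ let
$Y:=\{j,\dots,j+m-1\}$ and
\[
  f:=\delta\sum_{k\in Y}\log\frac1{\max(d_k,\eps)},\qquad
  \Sigma:=\sum_{k\in Y}d_k^{-2},\qquad\phi:=e^f\psi .
\]
The function $f$ is symmetric, bounded and Lipschitz. Almost everywhere
$|\nabla d_k|\le3$, and $\nabla d_k$ involves only particles over $[k-6,k+7]$.
Thus $|\nabla f|^2\le C_1\delta^2\Sigma$ with an absolute constant $C_1$.
Fix $\delta$ so that $C_0C_1\delta^2\le1/2$. By \eqref{IMS} and
Proposition~\ref{LocEn},
\[
  q(\phi)=\int|\nabla f|^2|\phi|^2\le C_1\delta^2\int\Sigma\,|\phi|^2
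  \le\tfrac12\big(q(\phi)+m\|\phi\|^2\big).
\]
Hence $q(\phi)\le m\|\phi\|^2$ and $\int\Sigma|\phi|^2\le2C_0m\|\phi\|^2$.
By Markov's inequality, at least half of $\|\phi\|^2$ comes from the set
$\{\Sigma\le4C_0m\}$. On this set $2f\le\delta\Sigma\le4C_0\delta m$, and
therefore
\[
  \|\phi\|^2\le2e^{4C_0\delta m}.
\]
Moreover $e^{2f}\tau_l(\psi)\le2\tau_l(\phi)+2|\nabla f|^2|\phi|^2$. By
Proposition~\ref{LocEn} for the set $\{l\}$, the integral of the right side is
at most $C(1+m)\|\phi\|^2$. On $B_{j,m}$ we have $e^{2f}=\eps^{-2\delta m}$, so
\[
  \int_{B_{j,m}}\big(|\psi|^2+\tau_l(\psi)\big)
  \le C(1+m)\,e^{4C_0\delta m}\,\eps^{2\delta m}.
\]
It remains to choose $\eps_0$ with $\eps_0^\delta\le\frac14e^{-4C_0\delta}$.

\subsection*{Proof of Proposition~\ref{Soft}}

Let $g(t):=(1+(t-l)^2)^{-(1+\sigma)/2}$ and $F:=\sum_ig(t_i)$. Then
$|g''|\le Cg$, and $g(t)$ is comparable with $g(j)$ for $t\in I_j$. The
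equation $\re q(F\psi,\psi)=0$ reads
\[
  \int F\big(|\nabla\psi|^2+(V-E_N)|\psi|^2\big)
  =\tfrac12\sum_i\int g''(t_i)|\psi|^2 .
\]
In the term with weight $g(t_i)$ on the left, fix particle $i$. The energy of
the others is at least $E_{N-1}\ge E_N-\mu$. Using $W\ge0$ we obtain
\begin{equation}\label{remove}
  \sum_i\int g(t_i)\Big(|\nabla_i\psi|^2+\sum_{k\ne i}v(r_{ik})|\psi|^2\Big)
  \le C\sum_jg(j)\int n_j|\psi|^2 .
\end{equation}
Now $v(r)\ge cr^{-p}\one(r\le r_0)-C_2(1+r)^{-1-\sigma}$, where we take $C_2=0$
if $v\ge0$. From $\sum_jg(j)(1+|j-j'|)^{-1-\sigma}\le Cg(j')$ and
$2n_jn_{j'}\le n_j^2+n_{j'}^2$ it follows that
\[
  \sum_{i\ne k}g(t_i)\,v(r_{ik})\ge\sum_jg(j)\big(cS_j-CC_2n_j^2\big).
\]
For any $r\le r_0$ we can partition $I_j\times\Omega$ into at most $Cr^{-d}$
sets of diameter at most $r$. Counting the pairs within these sets gives
$S_j\ge r^{-p}(c\,r^dn_j^2-n_j)$. Take $r=r_0$ if $v\ge0$, and $r$ sufficiently
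small if $p>d$. In both cases
\[
  cS_j-CC_2n_j^2\ge c'(S_j+n_j^2)-C'n_j
\]
with constants $c',C'>0$. Insert this in \eqref{remove}, and absorb the terms
linear in $n_j$ into $n_j^2$ and a constant. The result is
\[
  \sum_jg(j)\int\big(\tau_j(\psi)+(S_j+n_j^2)|\psi|^2\big)\le C\sum_jg(j)\le C,
\]
and the term $j=l$ gives the claim.

\subsection*{Proof of Lemma~\ref{Profile}}

For type (S) the statements are immediate, so consider type (H).

\noindent(i) The function $\sum_mw_{j,m}\vartheta(t-j-m)$ increases from $0$ to
$1$ within $[j,j+M+1]$. It depends only on the particles over $[j-3,j+M+3]$.
The claims follow from the definition of $\Delta_j$ and from $R\ge8M$.

\noindent(ii) We may assume $G(\bx)\ne0$. Then $w_{j,M}=0$ for $|j|\le L/2$,
since otherwise $\tilde h_j=\dots=\tilde h_{j+M-1}=1$. Let $I_l$ be a cell
which meets the segment from $t_i$ to $t_k$. Both points lie in $[l-2,l+3]$, so
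$c_l\ge1$ and $h_l=1$. Thus $\Delta_jw_{j,m}=0$ whenever $j+m=l$, and
$\xi_R(\,\cdot\,;\bx)$ is constant on $I_l$. It is therefore constant on the
segment.

\noindent(iii) Let $Z:=\bigcup_{|j|\le L/2}B_{j,M}$. Then $G=1$ near every
point of $\cQ_N\setminus Z$, and by Proposition~\ref{Peierls}
\begin{equation}\label{rare}
  \int_Z\Big(|\psi|^2+\sum_{|l|\le L}\tau_l(\psi)\Big)\le CL^2\,4^{-M}.
\end{equation}
On $\cQ_N$ the first and second partial derivatives of $c_l$ are bounded by
$C\eps^{-1}$ and $C\eps^{-2}$, respectively. Hence the functions
$\xi_R(t_i;\bx)$ and $G$, and their derivatives up to second order, are bounded
by a fixed power of $L$. They involve only particles in the window, and there
are at most $CL$ of these. Thus
$\|D[(1-G)\xi_R]\psi\|^2\le L^C4^{-M}$, and $M\ge\sqrt L$ gives the claim.

\subsection*{Proof of Proposition~\ref{High}}

Put $\Xi_i(\bx):=G(\bx)\,\xi_R(t_i;\bx)$, and define
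$\Phi_s(\bx)_i:=\gamma_{s\Xi_i(\bx)}(x_i)$. We only need small $|s|$, where the
smallness may depend on all parameters. Then $\Phi_s$ is a diffeomorphism of
$T^N$, because the parameters $z_i=s\Xi_i$ needed to invert it are found by the
contraction principle. It commutes with permutations. It moves only particles
well inside the window, so it preserves $\Lambda^N$ and $\sum_iW(x_i)$. For
type (H) it preserves all distances $r_{ik}\le1+\eps/2$ by
Lemma~\ref{Profile}(ii), and it keeps the other distances above $1$. Thus
$\Phi_s(\cQ_N)=\cQ_N$ for both types. Its derivative is
\[
  O_s\,(1+sA),\qquad (A\mathbf z)_i:=e(x_i)\,(\nabla\Xi_i\cdot\mathbf z),
\]
with an orthogonal matrix $O_s$. Define the unit vector $\psi_s$ by
$\psi_s\circ\Phi_s=\det(1+sA)^{-1/2}\psi$. A change of variables gives
\begin{equation}\label{energy}
  \cE(\psi_s)=\int\Big|(1+sA^T)^{-1}
  \big(\nabla\psi-\tfrac12\psi\,\nabla\log\det(1+sA)\big)\Big|^2
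  +\int(V\circ\Phi_s)\,|\psi|^2 .
\end{equation}

The pair terms of $V\circ\Phi_s$ are $v(r(z))$, where
$r(z):=|\gamma_zx_i-x_k|$ and $z=s(\Xi_i-\Xi_k)$. Since $\Omega$ is bounded,
$r'$ and $(r^2)''$ are bounded, and so
\begin{equation}\label{second}
  |\partial_z^2\,v(r(z))|\le C\big(|v''(r)|+|v'(r)|/r\big).
\end{equation}
For type (S) we have $|\Xi_i-\Xi_k|\le Cr_{ik}$, so $r(z)$ is comparable with
$r_{ik}$. The pair terms and their first two $s$--derivatives are then bounded
by $C(1+r_{ik}^{-p})$, which is integrable against $|\psi|^2$. For both types,
therefore, $\psi_s$ is in the form domain and \eqref{energy} is a $C^2$
function of $s$.

This function has a minimum at $s=0$, so $q(\psi_s)=\beta s^2+o(s^2)$, where
$\beta$ is its second Taylor coefficient. We also have
$q(\psi_s-\psi)=q(\psi_s)$, and $(\psi-\psi_s)/s\to\zeta_R$ in $L^2$ because
$\psi\in H_0^1(\cQ_N)$. A closed nonnegative form is lower semicontinuous, so
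$\zeta_R$ is in the form domain and $q(\zeta_R)\le\beta$. By \eqref{Delta} it
remains to show that $\beta\le C\eps^{-4}\sum_j\Delta_j^2$.

Expanding the first integrand of \eqref{energy}, we find that the coefficient
of $s^2$ is
\begin{equation}\label{quad}
  b(A,A):=|\Gamma|^2+2\re\langle A\nabla\psi,\Gamma\rangle
  +\tfrac12\re\langle\nabla\psi,\psi\,\nabla\tr A^2\rangle,
  \qquad\Gamma:=A^T\nabla\psi+\tfrac12\psi\,\nabla\tr A .
\end{equation}
This is a quadratic form in $A$, and $b(\cdot,\cdot)$ denotes its polarization.

\medskip\noindent\emph{Type (S).}
The matrix $A$ is block diagonal, and its $i$--th block depends only on $x_i$.
For $t_i\in I_j$, this block and its derivatives are $O(|\Delta_j|)$. Thus
$|b(A,A)|\le C\sum_j\Delta_j^2(\tau_j(\psi)+n_j|\psi|^2)$. By \eqref{second},
the pairs with $r_{ik}\le r_0$ contribute to $\beta$ at most
\[
  C\sum_j\big(\Delta_{j-1}^2+\Delta_j^2+\Delta_{j+1}^2\big)\int S_j|\psi|^2 .
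\]
The other pairs contribute at most
\[
  C\sum_{l\le l'}(1+l'-l)^{-3-\sigma}
  \Big(\sum_{j=l}^{l'}|\Delta_j|\Big)^2\int n_ln_{l'}|\psi|^2 .
\]
For any numbers $a_j\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
  \sum_{l\le l'}(1+l'-l)^{-3-\sigma}\Big(\sum_{j=l}^{l'}a_j\Big)^2
  \le\sum_{n\ge1}n^{-1-\sigma}\sum_ja_j^2 .
\end{equation}
By Proposition~\ref{Soft}, all three contributions are at most
$C\sum_j\Delta_j^2$.

\medskip\noindent\emph{Type (H), potential energy.}
On $\cQ_N$ the oscillation of $\xi_R(\,\cdot\,;\bx)$ over the cell $I_j$ is at
most
\[
  a_j(\bx):=\sum_{m\ge0}|\Delta_{j-m}|\,\one_{B_{j-m,m}}(\bx).
\]
Proposition~\ref{Peierls} gives
$\|a_j\psi\|\le C\sum_m2^{-m}|\Delta_{j-m}|$, and hence
$\sum_j\|a_j\psi\|^2\le C\sum_j\Delta_j^2$. Since $0\le G\le1$ and $n_l\le C$,
the estimates \eqref{second} and \eqref{CS} bound the contribution of the
potential by $C\sum_j\Delta_j^2$.

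\medskip\noindent\emph{Type (H), kinetic energy.}
Let $A^0$ be the matrix obtained from $\xi_R$ in place of $G\xi_R$. Then
$b(A,A)=b(A^0,A^0)$ outside the set $Z$ of \eqref{rare}. By the polynomial
bounds in the proof of Lemma~\ref{Profile}(iii), the two integrals differ by at
most $L^C4^{-M}\le C/R$. Summation by parts gives
\begin{equation}\label{Abel}
  \xi_R=\sum_j\Delta_j\sum_{m=0}^Mp_{j,m}\,\vartheta_{j,m},
\end{equation}
where $\vartheta_{j,0}(t):=\vartheta(t-j)$ and
$\vartheta_{j,m}(t):=\vartheta(t-j-m)-\vartheta(t-j-m+1)$ for $m\ge1$.
Accordingly $A^0=\sum_{j,m}\Delta_jA_{j,m}$. On $\cQ_N$, the entries of
$A_{j,m}$ and their first derivatives have three properties.
\begin{itemize}
\item They vanish outside $B_{j,m}$.
\item They vanish unless the row, the column and the variable of
differentiation all belong to particles over $[j-3,j+m+3]$. There are at most
$C(1+m)$ such particles.
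\item They are bounded by $C\eps^{-2}$, since each particle enters only
boundedly many of the factors $h_l$.
\end{itemize}
Let $n:=\max(m,m')$. By \eqref{quad} and the second property,
$b(A_{j,m},A_{j',m'})=0$ unless $|j-j'|\le n+6$. By all three properties and
Proposition~\ref{Peierls},
\[
  \int|b(A_{j,m},A_{j',m'})|\le C\eps^{-4}(1+n)^C\,4^{-n}.
\]
The sum over $m$ and $m'$ is thus at most $C\eps^{-4}2^{-|j-j'|}$, and
\[
  \int|b(A^0,A^0)|\le C\eps^{-4}\sum_{j,j'}2^{-|j-j'|}|\Delta_j|\,|\Delta_{j'}|
  \le C\eps^{-4}\sum_j\Delta_j^2 .
\]
This completes the proof.

\subsection*{Proof of Proposition~\ref{Low}}

We first prove, in two situations, the inequality
\begin{equation}\label{fsum}
  \|\Pi_\lambda D[\xi]\psi\|^2\le\frac\lambda4\int|X|^2|\psi|^2 ,
\end{equation}
where $X$ is the vector field of the profile $\xi$. It suffices to show that
$|(\phi,D[\xi]\psi)|\le\frac12q(\phi)^{1/2}\,\|\,|X|\psi\|$ for
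$\phi=\Pi_\lambda D[\xi]\psi$.

\medskip\noindent\emph{Translations, with $\xi=u_R$.}
Here $X=\nabla F$, where $F(\bx):=\sum_i\int_0^{t_i}u_R$. By \eqref{current}
and $q(F\phi,\psi)=0$,
\[
  q(\phi,F\psi)=q(\phi,F\psi)-q(F\phi,\psi)=-2\,(\phi,D[u_R]\psi).
\]
The Cauchy--Schwarz inequality for $q$, together with \eqref{IMS}, gives the
claim.

\medskip\noindent\emph{Spinless bosons, with any profile.}
The operators $H_N$, $\Pi_\lambda$ and $D[\xi]$ commute with complex
conjugation. We can therefore treat the real and imaginary parts of $\psi$
separately, and assume that $\psi$ and $\phi$ are real. For real $s\ne0$ let
$\Psi:=\psi+is\phi$. Then $|\Psi|$ is symmetric and lies in the form domain, so
$q(|\Psi|)\ge0$. Almost everywhere on $\{\Psi\ne0\}$,
\[
  |\nabla\Psi|^2=\big|\nabla|\Psi|\big|^2
  +s^2\,|\psi\nabla\phi-\phi\nabla\psi|^2/|\Psi|^2 .
\]
Since $q(\Psi)=s^2q(\phi)$, it follows that
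$\int_{\Psi\ne0}|\psi\nabla\phi-\phi\nabla\psi|^2/|\Psi|^2\le q(\phi)$.
By \eqref{current} we get
$|(\phi,D[\xi]\psi)|\le\frac12q(\phi)^{1/2}\,\|\,|X|\Psi\|$, and we let
$s\to0$.

\medskip
For $\xi=u_R$ and for $\xi=G\xi_R$ we have $|X|^2\le C\sum_{|l|\le3R}n_l$. The
right side of \eqref{fsum} is then at most $C\lambda R$, by the hard core or by
Proposition~\ref{Soft}. This proves the proposition, with $\zeta_R''=0$, for
spinless bosons and for translations of type (S).

It remains to treat translations of type (H). Put $\zeta_R':=D[u_R]\psi$, to
which \eqref{fsum} applies. By \eqref{Abel} and Lemma~\ref{Profile}(iii), the
remainder $\zeta_R''$ equals
\[
  \sum_j\Delta_j\sum_{m=1}^MD[p_{j,m}\vartheta_{j,m}]\psi
\]
up to a vector of norm at most $C/L\le C\eps$. Let $\phi$ be a unit vector in
the range of $\Pi_1$. Then $q(\phi)\le1$, so Proposition~\ref{LocEn} gives
\[
  \int\tau_l(\phi)\le C,\qquad\int_{B_{j,1}}|\phi|^2\le C\eps^2
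  \qquad\text{for all }l,j .
\]
The same bounds hold for $\psi$. For $m\ge1$ the vector field of
$p_{j,m}\vartheta_{j,m}$ is bounded and vanishes on $\cQ_N$ outside
$B_{j,m}\subset B_{j,1}$. It moves only the particles in the cells $I_{j+m-1}$
and $I_{j+m}$. Apply the Cauchy--Schwarz inequality to the two terms of
\eqref{current}, and use Proposition~\ref{Peierls} for $\psi$. This yields
\[
  \big|\big(\phi,D[p_{j,m}\vartheta_{j,m}]\psi\big)\big|
  \le C\eps\,2^{-m}+C\min\big(\eps,\eps^{\delta m/2}\big).
\]
Since $\eps^{\delta/2}\le1/2$, the sum over $m\ge1$ is at most $C\eps$.
Finally $\sum_j|\Delta_j|=2$, and hence $\|\Pi_1\zeta_R''\|\le C\eps$.

\end{document}
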